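\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.75cm,right=2.75cm,top=3.2cm,bottom=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr H}
\newcommand{\I}{\mathcal I}

\title[Symmetry for nonlocal equations with magnetic field]{Symmetry and symmetry breaking for nonlocal Schr\"odinger--Kirchhoff equations\\ with constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B06, 35J60, 35Q55}
\keywords{Fractional magnetic operators, ground states, symmetry, symmetry breaking}

\begin{document}

\begin{abstract}
We study the shape of the ground states of Schr\"odinger--Kirchhoff equations driven by the fractional magnetic Laplacian $(-\Delta)^s_A$ with a constant magnetic field. For cubic and Hartree nonlinearities, and for every field strength, all ground states are positive, axially symmetric and completely monotone in the squared distance from the axis, up to a phase and a magnetic translation. For any subcritical pure power and weak fields, the ground state of the Schr\"odinger equation is unique and symmetric. However, an arbitrarily small nondecreasing perturbation of any such power destroys the symmetry of all ground states for all sufficiently weak nonzero fields, although they are radial at zero field. In particular, $(-\Delta)^s_A$ admits no P\'olya--Szeg\H{o} principle of the usual kind.
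\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

This paper is concerned with the shape of the ground states of
\begin{equation}\label{eq1}
M([u]_{s,A}^2)(-\Delta)_A^su+u=f(|u|)u+\kappa\big(|x|^{-\alpha}*|u|^2\big)u\quad\text{in }\R^N,
\end{equation}
where $s\in(0,1)$, $N\ge2$, $M$ is a Kirchhoff function and
$$
[u]_{s,A}^2=\frac12\iint_{\R^{2N}}\big|u(x)-e^{\ii(x-y)\cdot A(\frac{x+y}{2})}u(y)\big|^2K(x-y)\,dxdy,\qquad K(y)=\frac{c_{N,s}}{|y|^{N+2s}}.
$$
The constant is fixed by $\int(1-\cos\xi\cdot y)K(y)dy=|\xi|^{2s}$. The fractional magnetic operator is the operator of this quadratic form, so that for $\varphi\in C_c^\infty(\R^N,\C)$
$$
(-\Delta)^s_A\varphi(x)=\lim_{\eps\to0^+}\int_{|x-y|>\eps}\big(\varphi(x)-e^{\ii(x-y)\cdot A(\frac{x+y}{2})}\varphi(y)\big)K(x-y)\,dy .
$$
For $s=1/2$ it is the massless Weyl quantized relativistic Hamiltonian of \cite{IT}. We write $x=(x',z)$, with $x'=(x_1,x_2)\in\R^2$ and $z\in\R^{N-2}$, and we take
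$$
A(x)=\frac b2(-x_2,x_1,0,\dots,0),\qquad b\in\R .
$$
When $N=2$ or $N=3$, every linear potential reduces to this one by a rotation and a change of gauge. Equation \eqref{eq1} is invariant under constant phases and under the magnetic translations
$$
T_au(x)=e^{\ii A(a)\cdot x}u(x-a),\qquad a\in\R^N .
$$

Ground states for $(-\Delta)_A^s$ were first obtained by d'Avenia and Squassina \cite{dAS}, who had to replace symmetrization by concentration compactness. The Kirchhoff problem was introduced by Mingqi, Pucci, Squassina and Zhang \cite{MPSZ}, whose paper is our starting point; see also \cite{Amb}. In the superlinear case they gain compactness by working among radial functions. This raises the question whether the symmetry has to be imposed, or whether ground states have it of their own accord.

Without magnetic field, ground states are radial by Schwarz symmetrization, and for pure powers they are unique and nondegenerate by Frank, Lenzmann and Silvestre \cite{FLS}. For the local magnetic Laplacian, ground states go back to Esteban and Lions \cite{EL}. Bonheure, Nys and Van Schaftingen \cite{BNV} proved their uniqueness and symmetry for weak fields and asked what happens for strong ones. Recent symmetry results for the local magnetic Pekar problem are in \cite{GWY,WZ}. In the local setting one can also use the level set method of Erd\H{o}s \cite{Er}, which gives the magnetic Faber--Krahn inequality. We know of no previous result on the symmetry of unconstrained ground states when $s<1$ and $b\ne0$. We show that here the answer depends on the nonlinearity.

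Put $2_s^*=2N/(N-2s)$. The function $M:\R_0^+\to\R_0^+$ is required to satisfy
\begin{itemize}
\item[$(M)$] {\em $M$ is continuous, nondecreasing and positive in $\R^+$, and $M(t)/t^{\theta-1}$ is nonincreasing in $\R^+$ for some $\theta\in[1,2_s^*/2)$.}
\end{itemize}
The model is $M(t)=a_0+a_1t^{\theta-1}$, and the degenerate case $a_0=0$ is allowed. On the right hand side of \eqref{eq1} we assume
\begin{itemize}
\item[$(f_1)$] {\em $f$ is continuous in $\R_0^+$, $f(0)=0$ and $0\le f(t)\le C(1+t^{p-2})$ for some $p\in(2\theta,2_s^*)$;}
\item[$(f_2)$] {\em $\mu F(t)\le f(t)t^2$ for some $\mu>2\theta$, where $F(t)=\int_0^tf(\tau)\tau\,d\tau$, and $f(t)/t^{2\theta-2}$ is strictly increasing unless $f\equiv0$;}
\item[$(H)$] {\em $\kappa\ge0$ and $0<\alpha<\min\{N,4s\}$; moreover $\theta<2$ if $\kappa>0$, and $\kappa>0$ if $f\equiv0$.}
\end{itemize}
Weak solutions are the critical points in $\HH=\{u\in L^2(\R^N,\C):[u]_{s,A}<\infty\}$ of
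$$
\I(u)=\frac12\mathscr M([u]_{s,A}^2)+\frac12\|u\|_2^2-\int_{\R^N}F(|u|)dx-\frac\kappa4D(u),\qquad D(u)=\iint_{\R^{2N}}\frac{|u(x)|^2|u(y)|^2}{|x-y|^\alpha}dxdy,
$$
where $\mathscr M(t)=\int_0^tM(\tau)d\tau$. A {\em ground state} is a nontrivial solution of least energy among all nontrivial solutions in $\HH$.

The first result needs no restriction on the field. It concerns nonlinearities such that
\begin{itemize}
\item[$(f_3)$] {\em $f(t)=\sum_mc_mt^{2m-2}$, where $c_m\ge0$ and $m$ runs over the integers with $\theta<m<2_s^*/2$.}
\end{itemize}
Clearly $(f_3)$ implies $(f_1)$ and $(f_2)$. The main examples are the cubic nonlinearity, which is subcritical for $s>N/4$, and the pure Hartree case $f\equiv0$, in which all $s$ and $N$ are allowed. The latter contains the magnetic boson star equation $N=3$, $s=1/2$, $\alpha=1$.

\begin{theorem}[Symmetry for all fields]\label{th1}
Assume $(M)$, $(H)$ and $(f_3)$, and let $b\neq0$. Then \eqref{eq1} has ground states. Up to a constant phase and a magnetic translation, every ground state $u$ is positive and depends only on $|x'|$ and $|z|$. It is strictly decreasing in $|x'|$ and nonincreasing in $|z|$. More precisely, for a.e.\ $z$ there is a nonzero positive measure $\rho_z$ on $\R^+$ such that
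\begin{equation}\label{mix}
u(x',z)=\int_0^\infty e^{-t|x'|^2}d\rho_z(t)\quad\text{for a.e. }x'\in\R^2 .
\end{equation}
The same description holds for every minimizer of $\I$ on a sphere $\{u\in\HH:\|u\|_2=r\}$, $r>0$.
\end{theorem}

When $N=2$ the variable $z$ is absent and ground states are radial. For weak fields all pure powers can be treated.

\begin{theorem}[Pure powers and weak fields]\label{th2}
Let $M\equiv1$, $\kappa=0$ and $f(t)=t^{p-2}$, with $2<p<2_s^*$. If $|b|$ is small enough, the ground state of \eqref{eq1} is unique up to constant phases and magnetic translations, and it can be chosen real and depending only on $|x'|$ and $|z|$.
\end{theorem}

One might expect that symmetry holds for every increasing $f$, as it does for $b=0$. This is false. Given $p\in(2,2_s^*)$, let $\mathscr B$ be the set of nondecreasing functions $\beta:\R_0^+\to[0,1/4]$ for which $f(t)=t^{p-2}+\beta(t)$ satisfies $(f_1)$--$(f_2)$ with $\theta=1$. We call a function {\em axially symmetric} if one of its translates is invariant under the rotations of $x'$.

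\begin{theorem}[Symmetry breaking]\label{th3}
Let $M\equiv1$, $\kappa=0$, $2<p<2_s^*$ and $\eps>0$. There exist $\beta\in\mathscr B\cap C^\infty(\R^+)$, with $\beta\le\eps$, and $b_0>0$ such that the following holds for $f(t)=t^{p-2}+\beta(t)$.
\begin{itemize}
\item[$(i)$] If $b=0$, every ground state is positive and radial, up to a phase and a translation.
\item[$(ii)$] If $0<|b|<b_0$, ground states exist and none of them has an axially symmetric modulus.
\item[$(iii)$] For each such $b$, statement $(ii)$ remains true for all elements of $\mathscr B$ which are sufficiently close to $\beta$ in the uniform norm. These include smooth functions vanishing near $0$.
\end{itemize}
\end{theorem}

\begin{remark}
$(i)$ The nonlinearity in Theorem~\ref{th3} meets all the superlinear hypotheses of \cite{MPSZ}. Under those hypotheses, therefore, the true ground states may all lie outside the symmetric class.

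$(ii)$ Theorem~\ref{th3} rules out a magnetic Schwarz symmetrization. Suppose that to every $u\in\HH$ one could associate $v$, with $|v|$ axially symmetric, such that $\|v\|_2=\|u\|_2$, $[v]_{s,A}\le[u]_{s,A}$ and $\int\Phi(|v|^2)\ge\int\Phi(|u|^2)$ for all convex $\Phi\ge0$ with $\Phi(0)=0$. By Lemma~\ref{lem:gs} this would send ground states to ground states. Hence it is impossible for small $b\ne0$, and by scaling for every $b\ne0$.

$(iii)$ We do not know whether symmetry holds in strong fields for the powers $p$ that are not even integers, nor whether the ground state in Theorem~\ref{th1} is unique.
\end{remark}

The proof of Theorem~\ref{th1} rests on a hidden positivity. After a Fourier transform in a single variable orthogonal to the field, the oscillating kernel of $(-\Delta)_A^s$ acquires a sign. Taking the modulus of this transform lowers the magnetic energy and raises the even Lebesgue norms. The second fact is the Hardy--Littlewood majorant property. Its use for the symmetry of ground states, together with the analysis of the phase in the case of equality, is due to Lenzmann and Sok \cite{LS} and to Bugiera, Lenzmann and Sok \cite{BLS}, who apply the full Fourier transform to operators with constant coefficients. Theorem~\ref{th2} follows the perturbative scheme of \cite{BNV} and relies on \cite{FLS}.

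Theorem~\ref{th3} comes from the tail of the solution. At distances of order $1/|b|$ nonlocality forces a slow decay. There a symmetric function has a large magnetic momentum, which prevents it from crossing quickly a range of amplitudes where $f$ is steep. Nonsymmetric perturbations can have small magnetic momentum, and they lower the energy.

Section~\ref{sec2} fixes the functional setting. Section~\ref{sec3} contains the existence of ground states and the symmetrization. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Functional setup}\label{sec2}

We write $[u]=[u]_{s,A}$, $L=(-\Delta)^s_A$ and $\langle u,v\rangle=\Re\int u\bar v\,dx$. Since $A$ is linear and skew, the phase is
$$
\phi(x,y)=(x-y)\cdot A\Big(\frac{x+y}2\Big)=A(x)\cdot(x-y)=-A(x)\cdot y=A(y)\cdot x .
$$
The space $\HH$, with norm $\|u\|^2=[u]^2+\|u\|_2^2$, is a Hilbert space. The diamagnetic inequality $[\,|u|\,]_{s,0}\le[u]$ gives $\HH\hookrightarrow L^q(\R^N,\C)$ for $2\le q\le2_s^*$. By the Hardy--Littlewood--Sobolev inequality, $D(u)\le C\|u\|_q^4$ with $q=4N/(2N-\alpha)\in(2,2_s^*)$. Thus $\I\in C^1(\HH,\R)$.

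The triangle inequality and the normalization of $K$ yield
\begin{equation}\label{loc}
\big|[u]_{s,A}-[u]_{s,0}\big|\le\big\||A|^su\big\|_2 .
\end{equation}
Multiplication by a smooth cut--off is bounded in $\HH$, uniformly in $b$, and tends strongly to the identity as the cut--off is dilated. Together with \eqref{loc}, this shows that $C_c^\infty(\R^N,\C)$ is dense in $\HH$. It also shows that sequences of bounded norm are precompact in $L^q_{\rm loc}$ for $q<2_s^*$, even when $b$ varies in a bounded set. For $\varphi\in C_c^\infty(\R^N,\C)$, with $\hat\varphi(\xi)=\int e^{-\ii\xi\cdot x}\varphi\,dx$, we have
$$
L\varphi(x)=(2\pi)^{-N}\int e^{\ii\xi\cdot x}|\xi-A(x)|^{2s}\hat\varphi(\xi)d\xi,
$$
and $|L\varphi|\le K*|\varphi|$ off the support of $\varphi$. Hence $L\varphi$ depends continuously on $b$ in $L^2$.

Besides phases and magnetic translations, $\I$ is invariant under the rotations of $x'$, under the orthogonal maps of $z$, and under $u\mapsto\overline{u\circ\sigma}$, where $\sigma$ is any linear reflection of the $x'$--plane. Since a rotation is a product of two reflections,
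\begin{equation}\label{refl}
\text{if $\overline{u\circ\sigma}=u$ for all $\sigma$, then $u$ is radial in $x'$ and real.}
\end{equation}

We have $K(y)=\int_0^\infty e^{-t|y|^2}d\nu(t)$, where $d\nu$ is a positive multiple of $t^{N/2+s-1}dt$. Therefore
\begin{equation}\label{sub}
\begin{gathered}
{}[u]^2=\int_0^\infty\Big((\pi/t)^{N/2}\|u\|_2^2-\mathcal G_t(u,u)\Big)d\nu(t),\\
\mathcal G_t(u,v)=\Re\iint e^{-t|x-y|^2+\ii\phi(x,y)}\,\overline{v(x)}\,u(y)\,dxdy,
\end{gathered}
\end{equation}
and the integrand in the first line is nonnegative.

We use two rearrangement theorems. By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, the integral of a product of nonnegative functions on $\R^d$, evaluated at linear combinations of the integration variables, does not decrease when each function is replaced by its symmetric decreasing rearrangement. By the strict Riesz inequality \cite[Theorem 3.9]{LL}, equality for $\iint v_1(x)e^{-t|x-y|^2}v_2(y)dxdy$, with nonzero $v_1,v_2\in L^2$, forces $v_1$ and $v_2$ to be symmetric nonincreasing about a common point.

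Let $G$ be the Green function of $(-\Delta)^s+1$, so that $\hat G(\xi)=(1+|\xi|^{2s})^{-1}$. It satisfies
\begin{equation}\label{green}
0<G(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\},
\end{equation}
see \cite{FQT,FLS}. Since $(1+t^s)^{-1}$ is completely monotone, $G$ is a positive mixture of centered Gaussians. In particular $|x|^j|\nabla^jG(x)|\le CG(x/2)$ for $j=1,2$.

\begin{lemma}[Domination]\label{lem:dom}
If $u\in\HH$ solves $Lu+u=g$, with $g\in L^2+L^{p'}$ and $2<p<2_s^*$, then $|u|\le G*|g|$.
\end{lemma}

\begin{proof}
Replace $K$ by $K1_{\{|y|>\eps\}}$. The Neumann series shows that the resolvent of the truncated magnetic operator is dominated pointwise by the one with $b=0$. As $\eps\to0$ the forms increase to the original ones, so the resolvents converge strongly, see \cite{Si}. Thus $|(L+1)^{-1}\varphi|\le G*|\varphi|$ for $\varphi\in L^2$. Testing the equation with $(L+1)^{-1}\varphi$ gives $\langle u,\varphi\rangle\le\int(G*|g|)|\varphi|\,dx$, and the assertion follows.
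\end{proof}

\section{Preliminary results}\label{sec3}

We begin with the variational characterization of ground states. The argument is the usual Nehari method, see \cite{SW}.

\begin{lemma}[Ground states]\label{lem:gs}
Assume $(M)$, $(H)$ and $(f_1)$--$(f_2)$.
\begin{itemize}
\item[$(i)$] For $u\ne0$ the function $t\mapsto\I(tu)$ has exactly one critical point $t_u>0$. It is a strict global maximum and depends continuously on $u$.
\item[$(ii)$] Ground states exist, and their energy is $c_{\min}=\inf_{u\ne0}\max_{t>0}\I(tu)>0$.
\item[$(iii)$] If $u$ is a ground state and $v\neq0$ satisfies $\I(tv)\le\I(tu)$ for all $t>0$, then $v$ is a ground state.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $\mu\le4$ if $\kappa>0$. Note that $(M)$ gives $tM(t)\le\theta\mathscr M(t)$.

$(i)$ The function $t^{1-2\theta}\frac d{dt}\I(tu)$ is continuous in $(t,u)$, strictly decreasing in $t$ and positive for small $t$. Moreover $\I(tu)\to-\infty$, since $\mu>2\theta$. This proves $(i)$.

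$(ii)$ We have $\mathscr M(t)\ge\mathscr M(1)t^\theta$ for $t\le1$ and $F(t)\le t^2/4+Ct^p$. Hence $\I(u)\ge c\|u\|^{2\theta}$ for small $\|u\|$. The mountain pass theorem, for paths joining $0$ to $\{\I<0\}$, gives a Palais--Smale sequence $(u_n)_n$ at a level $c_*\in(0,c_{\min}]$. It is bounded, because
$$
\I(u)-\frac1\mu\I'(u)u\ge\Big(\frac1{2\theta}-\frac1\mu\Big)\big(M([u]^2)[u]^2+\|u\|_2^2\big).
$$
If $u_n\to0$ in $L^q$ for all $q\in(2,2_s^*)$, then $\I'(u_n)u_n\to0$ forces $u_n\to0$ in $\HH$, against $c_*>0$. Lions' lemma \cite[Lemma 2.2]{FQT} states that a bounded sequence in $H^s$ whose $L^2$ norms on unit balls tend uniformly to $0$ does tend to $0$ in these spaces. We apply it to $|u_n|$. After magnetic translations and along a subsequence, $u_n\rightharpoonup u\ne0$, $u_n\to u$ a.e.\ and $[u_n]^2\to\ell\ge[u]^2$.

The limit solves \eqref{eq1} with $M(\ell)$ in place of $M([u]^2)$. Thus $\I'(u)u\le0$ and $t_u\le1$. Put $J(u)=\I(u)-\I'(u)u/(2\theta)$. The functions $\mathscr M(t)-tM(t)/\theta$ and $f(t)t^2/(2\theta)-F(t)$ are nonnegative and nondecreasing, and $J$ is strictly increasing along rays. By Fatou's lemma
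$$
c_{\min}\le\I(t_uu)=J(t_uu)\le J(u)\le\liminf_{n\to\infty}J(u_n)=c_*\le c_{\min}.
$$
Hence $t_u=1$, so that $M(\ell)=M([u]^2)$, and $u$ is a solution of energy $c_{\min}$. By $(i)$ every nontrivial solution has energy at least $c_{\min}$.

$(iii)$ From $c_{\min}\le\I(t_vv)\le\I(t_vu)\le c_{\min}$ we get $t_v=1$ and $\I(v)=c_{\min}$. Given $\varphi\in\HH$, put $t_\eps=t_{v+\eps\varphi}$. Then $\I(t_\eps v+\eps t_\eps\varphi)\ge c_{\min}\ge\I(t_\eps v)$. Dividing the difference by $\eps$ and letting $\eps\to0^\pm$, we find $\I'(v)\varphi=0$.
\end{proof}

We now introduce the symmetrization. Write $X=(x_1,z)$ and $Y=(y_1,z')$ for points of $\R^{N-1}$, and consider the unitary map of $L^2(\R^N,\C)$ given by
\begin{equation}\label{tilde}
\tilde u(X,k)=\frac1{\sqrt{2\pi}}\int_\R e^{-\ii kx_2}e^{\ii bx_1x_2/2}u(x)\,dx_2 .
\end{equation}
We define $Su$ by
$$
\widetilde{Su}=|\tilde u| .
$$
Then $\|Su\|_2=\|u\|_2$ and $Su(x_1,-x_2,z)=\overline{Su(x)}$. Let $\Pi_m$ be the hyperplane $k_1+\dots+k_m=k_{m+1}+\dots+k_{2m}$ of $\R^{2m}$, with the measure $dk_1\cdots dk_{2m-1}$.

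\begin{lemma}[Symmetrization]\label{lem:sym}
For $u,v\in L^2(\R^N,\C)$
\begin{equation}\label{kin}
\mathcal G_t(u,v)=\sqrt{\frac\pi t}\,\Re\iiint e^{-t|X-Y|^2-\frac1{4t}\left(k-\frac b2(x_1+y_1)\right)^2}\,\overline{\tilde v(X,k)}\,\tilde u(Y,k)\,dXdYdk .
\end{equation}
For $u_j\in\HH$ and integers $2\le m<2_s^*/2$
\begin{gather}
\int u_1\cdots u_m\,\overline{u_{m+1}\cdots u_{2m}}\,dx=(2\pi)^{1-m}\int dX\int_{\Pi_m}\prod_{j\le m}\tilde u_j(X,k_j)\prod_{j>m}\overline{\tilde u_j(X,k_j)},\label{pow}\\
\begin{aligned}
&\iint\frac{(u_1\bar u_3)(x)\,(u_2\bar u_4)(y)}{|x-y|^\alpha}dxdy\\
&\qquad=\iint dXdY\int_{\Pi_2}W(X-Y,k_1-k_3)\,\tilde u_1(X,k_1)\tilde u_2(Y,k_2)\overline{\tilde u_3(X,k_3)\tilde u_4(Y,k_4)}.
\end{aligned}\label{har}
\end{gather}
Here $W(X,q)$ is positive and decreasing in $|X|$, and all integrals converge absolutely. Consequently, for $u\in\HH$
\begin{equation}\label{ineq}
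[Su]\le[u],\qquad\|Su\|_{2m}\ge\|u\|_{2m},\qquad D(Su)\ge D(u).
\end{equation}
If $[Su]=[u]$, then $\tilde u(X,k)=\omega(k)|\tilde u(X,k)|$ a.e., for some measurable $\omega$ with $|\omega|=1$.
\end{lemma}

\begin{proof}
Observe that
$$
\phi(x,y)+\frac b2(x_1x_2-y_1y_2)=\frac b2(x_1+y_1)(x_2-y_2).
$$
So, for fixed $X$ and $Y$, the kernel of $\mathcal G_t$ acts on $e^{\ii bx_1x_2/2}u$ as a convolution in $x_2$ with a modulated Gaussian. Plancherel's theorem gives \eqref{kin}. The kernel in \eqref{kin} is strictly positive. Thus $\mathcal G_t(Su,Su)\ge\mathcal G_t(u,u)$, with equality only if $\overline{\tilde u(X,k)}\tilde u(Y,k)\ge0$ a.e. By \eqref{sub}, this proves the first inequality in \eqref{ineq} and the last assertion. In particular $S$ maps $\HH$ into $\HH$.

The factors $e^{\ii bx_1x_2/2}$ cancel on the left hand sides of \eqref{pow} and \eqref{har}. If each $\tilde u_j$ is multiplied by $e^{-\eps k^2}$, then \eqref{pow} is the convolution theorem, and the regularized functions converge in $L^{2m}$ as $\eps\to0$. Applying this to $Su_j\in\HH\subset L^{2m}$, we get absolute convergence by monotone convergence. Dominated convergence then gives \eqref{pow}.

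If $|x-y|^{-\alpha}$ is replaced by $e^{-t|x-y|^2}$, then \eqref{har} holds with the weight $(4\pi t)^{-1/2}e^{-t|X|^2-q^2/4t}$, by Fourier inversion for the Gaussian and Plancherel's theorem. We integrate against $t^{\alpha/2-1}dt/\Gamma(\alpha/2)$, first for $Su_j$ and then for $u_j$, and obtain \eqref{har}. The remaining inequalities in \eqref{ineq} follow at once.
\end{proof}

The next lemma turns positivity of the transform into positivity of the function.

\begin{lemma}[Complete monotonicity]\label{lem:cm}
Let $v\in L^2(\R^2)$ be radial, and assume that its Fourier transform in $x_2$ is nonnegative a.e. Then $v(x')=\int_0^\infty e^{-t|x'|^2}d\rho(t)$ a.e., for some positive measure $\rho$ on $\R^+$.
\end{lemma}

\begin{proof}
Write $v(x')=U(|x'|^2)$, with $U\in L^2(\R^+)$. For a.e.\ $r>0$ the function $y\mapsto U(r+y^2)$ is a positive definite distribution. Put $U_\eps(r)=\int U(r+\eps\tau)\zeta(\tau)d\tau$, where $0\le\zeta\in C_c^\infty(0,1)$ and $\int\zeta=1$. For every $r>0$ the function $y\mapsto U_\eps(r+y^2)$ is smooth and positive definite. Hence
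$$
0\le(-1)^n\frac{d^{2n}}{dy^{2n}}\Big|_{y=0}U_\eps(r+y^2)=(-1)^n\frac{(2n)!}{n!}U_\eps^{(n)}(r)\quad\text{for all }n\ge0,
$$
that is, $U_\eps$ is completely monotone. As $\eps\to0$ these convex functions converge to $U$ a.e., and so they converge everywhere in $\R^+$. The limit is completely monotone, and Bernstein's theorem gives the representation, see \cite[Chapter 1]{SSV}. There is no mass at $t=0$, since $U\in L^2$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

Existence is given by Lemma~\ref{lem:gs}. Let $\mathscr G$ be either the set of ground states or the set of minimizers on a sphere of $L^2$. In both cases $\mathscr G$ is invariant under the symmetries of $\I$ and has the following two properties.
\begin{itemize}
\item[$(a)$] Every $u\in\mathscr G$ solves $M_0Lu+\lambda u=f(|u|)u+\kappa(|x|^{-\alpha}*|u|^2)u$, for some $M_0>0$ and $\lambda\in\R$.
\item[$(b)$] Let $u\in\mathscr G$, $\|v\|_2=\|u\|_2$, $[v]\le[u]$, $D(v)\ge D(u)$ and $\|v\|_{2m}\ge\|u\|_{2m}$ for all $m$ in $(f_3)$. Then $v\in\mathscr G$, $[v]=[u]$, and each nonlinear term of $\I$ has the same value at $u$ and at $v$.
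\end{itemize}
For ground states, $(b)$ follows from Lemma~\ref{lem:gs}$(iii)$, since $\mathscr M$ is strictly increasing. By \eqref{ineq} we have $S\mathscr G\subset\mathscr G$.

\smallskip\noindent
$\bullet$ {\em Step 1. If $u\in\mathscr G$, then $\tilde u\ne0$ a.e.} We may assume that $u=Su$. Let $\mathfrak a$ be the bilinear form obtained from \eqref{sub} by removing $t\in[1,2]$ from the integral. Fix $\Lambda>|\lambda|+M_0\int_1^2(\pi/t)^{N/2}d\nu$. Then
$$
B(v,\varphi)=M_0\,\mathfrak a(v,\varphi)+\Lambda\langle v,\varphi\rangle
$$
is an equivalent scalar product on $\HH$, and $B(Sv,Sv)\le B(v,v)$. By $(a)$ and Lemma~\ref{lem:sym}, for all $\varphi\in\HH$ with $\tilde\varphi\ge0$,
$$
B(u,\varphi)\ge M_0\int_1^2\mathcal G_t(u,\varphi)d\nu+\big\langle f(|u|)u+\kappa(|x|^{-\alpha}*|u|^2)u,\varphi\big\rangle=\iint(\Theta_1+\Theta_2)\tilde\varphi\,dXdk .
$$
Here the function $\Theta_1\ge0$ is obtained from \eqref{kin}, and $\Theta_2\ge0$ from \eqref{pow} and \eqref{har}, by integrating in all the other variables.

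We claim that $\Theta_1+\Theta_2=0$ a.e.\ in $\{\tilde u=0\}$. Let $g\in L^2$ satisfy $0\le\tilde g\le(\Theta_1+\Theta_2)1_{\{\tilde u=0\}}$, and let $\varphi$ be the unique minimizer of $B(\varphi,\varphi)-2\langle g,\varphi\rangle$. Since $S$ does not increase this functional, $\tilde\varphi\ge0$. Therefore
$$
0=\langle g,u\rangle=B(u,\varphi)\ge\langle g,\varphi\rangle=B(\varphi,\varphi).
$$
Thus $\varphi=0$ and $g=0$, which proves the claim.

Let $\Sigma=\{k:\tilde u(\cdot,k)\ne0\text{ in }L^2\}$, a set of positive measure. By \eqref{kin}, $\Theta_1>0$ in $\R^{N-1}\times\Sigma$. Hence $\{\tilde u>0\}=\R^{N-1}\times\Sigma$ up to a null set. At least one nonlinear term is present; let $2m$ be its degree, with $m=2$ for the Hartree term. Then $\Theta_2(X,k)>0$ for a.e.\ $(X,k)$ such that
$$
1_\Sigma*(1_\Sigma*1_{-\Sigma})^{*(m-1)}(k)>0 .
$$
By Steinhaus' theorem $1_\Sigma*1_{-\Sigma}$ is positive in some interval $(-\delta,\delta)$, and so are its convolution powers. The claim now shows that $\Sigma$ contains almost every point at distance less than $\delta$ from its essential support. Hence $\Sigma$ has full measure.

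\smallskip\noindent
$\bullet$ {\em Step 2. If $u\in\mathscr G$, then $u=\omega_0T_{ae_2}Su$, for some $a\in\R$ and $|\omega_0|=1$.} By $(b)$ and Lemma~\ref{lem:sym} we have $\tilde u=\omega(k)|\tilde u|$. Equality in the nonlinear term, together with Step 1, gives
$$
\omega(k_1)\cdots\omega(k_m)=\omega(k_{m+1})\cdots\omega(k_{2m})\quad\text{a.e.\ in }\Pi_m .
$$
By Fubini's theorem, $\omega(k_1)\omega(k_2)$ coincides a.e.\ with a function of $k_1+k_2$. Thus $\omega'\otimes\omega=\omega\otimes\omega'$ as distributions, and $\omega'$ is a constant multiple of $\omega$. Since $|\omega|=1$, we get $\omega(k)=\omega_0e^{-\ii ak}$. By \eqref{tilde} this is the assertion.

\smallskip\noindent
$\bullet$ {\em Step 3. Axial symmetry and positivity.} Let $u\in\mathscr G$. For every rotation $R$ of $x'$, Step 2 gives
$$
u\circ R=\omega_RT_{a_Re_2}S(u\circ R).
$$
In particular $|u\circ R|$ is symmetric about the hyperplane $\{x_2=a_R\}$. After a magnetic translation we may thus assume that $|u|$ is even in $x_1$ and in $x_2$. Then $|u\circ R|$ is invariant under $x'\mapsto-x'$, and so it is also symmetric about $\{x_2=-a_R\}$. A nonzero function in $L^2$ cannot have two distinct parallel hyperplanes of symmetry. Hence $a_R=0$ for all $R$.

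The transform \eqref{tilde} of $e^{-|x|^2}$ is positive, so that $\int e^{-|x|^2}S(u\circ R)dx>0$. Consequently $\omega_R$ is the phase of $\int e^{-|x|^2}u\,dx$, and we may assume that it equals $1$. Then $u\circ R=S(u\circ R)$ for all $R$, whence $\overline{u\circ\sigma}=u$ for all reflections $\sigma$. By \eqref{refl}, $u$ is real and radial in $x'$.

The transform $\tilde u>0$ differs from the ordinary Fourier transform in $x_2$ only by a shift of $k$. Lemma~\ref{lem:cm} therefore gives \eqref{mix}, with $\rho_z\ne0$ for a.e.\ $z$. In particular $u$ is positive and strictly decreasing in $|x'|$.

\smallskip\noindent
$\bullet$ {\em Step 4. The variable $z$.} Let $N\ge3$. Define $v$ by taking as $\tilde v$ the symmetric decreasing rearrangement of $\tilde u$ in $z$, for fixed $(x_1,k)$. The Brascamp--Lieb--Luttinger inequality, applied in \eqref{kin}--\eqref{har}, shows that $v$ satisfies the assumptions of $(b)$. Hence $[v]=[u]$. By \eqref{kin} and the strict Riesz inequality, for a.e.\ $(x_1,k)$ the function $\tilde u(x_1,\cdot,k)$ is symmetric nonincreasing about a point $z(k)$ which does not depend on $x_1$.

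Since $u$ is even in $x_2$, we have $\tilde u(X,k)=\tilde u(X,bx_1-k)$. Thus $z(k)=z(bx_1-k)$ for a.e.\ $(x_1,k)$, and $z(k)$ is constant because $b\ne0$. We translate it to $0$. Then $u$ is radial in $z$, and for a.e.\ $|z|<|z'|$ Lemma~\ref{lem:cm} applies to $u(\cdot,z)-u(\cdot,z')$. This difference is therefore nonnegative, and the proof is complete.\qed

\section{Proof of Theorem \ref{th2}}\label{sec5}

From now on $M\equiv1$, $\kappa=0$ and $f(t)=t^{p-2}+\beta(t)$, with $\beta\in\mathscr B$. The next two lemmas are also used in Section~\ref{sec6}.

\begin{lemma}[Compactness]\label{lem:comp}
Let $b_n\to b$ and $\beta_n\to\beta$ uniformly, with $\beta_n,\beta\in\mathscr B$, and let $u_n$ be a ground state for $(b_n,\beta_n)$. Along a subsequence and after magnetic translations,
\begin{equation}\label{decay}
|u_n(x)|\le C(1+|x|)^{-N-2s},
\end{equation}
and $u_n$ converges a.e.\ and in $L^1\cap L^2$ to a ground state for $(b,\beta)$. If every $|u_n|$ is axially symmetric, the translations can be chosen so that $|u_n|$ is radial in $x'$.
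\end{lemma}

\begin{proof}
Let $d_n$ and $d$ be the ground state energies. Using $C_c^\infty$ functions in Lemma~\ref{lem:gs}$(ii)$, we get $\limsup_nd_n\le d$. Moreover
\begin{equation}\label{level}
d_n=\Big(\frac12-\frac1p\Big)\|u_n\|_p^p+\int_{\R^N}\int_0^{|u_n|}\big(\beta_n(|u_n|)-\beta_n(\tau)\big)\tau\,d\tau dx,
\end{equation}
and $[u_n]^2+\frac34\|u_n\|_2^2\le\|u_n\|_p^p$. So the norms of $u_n$ are bounded, and $\|u_n\|_p$ is bounded away from $0$. By Lions' lemma, after magnetic translations $u_n\to u\ne0$ a.e.\ and in $L^p_{\rm loc}$. By Fatou's lemma and the continuity of $L\varphi$ in $b$, the limit has finite norm and solves the equation for $(b,\beta)$. Its energy is at least $d$. Fatou's lemma, applied to both terms of \eqref{level}, shows that $u$ is a ground state and that $u_n\to u$ in $L^p$.

Put $v_n=|u_n|$ and define $t_0$ by $t_0^{p-2}=1/4$. Lemma~\ref{lem:dom} gives $v_n\le\frac12G*v_n+G*(v_n^{p-1}1_{\{v_n>t_0\}})$. By iteration
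\begin{equation}\label{iter}
v_n\le G_1*\big(v_n^{p-1}1_{\{v_n>t_0\}}\big),
\end{equation}
where $G_1$ is the Green function of $(-\Delta)^s+1/2$, which also obeys \eqref{green}. Fix $\varsigma$ with $(p-2)/p<\varsigma<2s/N$. By Young's inequality, a bound for $v_n$ in $L^q$, $q\ge p$, gives a bound in $L^{q_1}$, where $1/q_1=\max\{(p-1)/q-\varsigma,0\}$. After finitely many steps, $(v_n)_n$ is bounded in $L^\infty$.

Now $v_n\le t_0^{-1}G_1*v_n^p$, and $(v_n^p)_n$ is bounded in $L^\infty$ and convergent in $L^1$. Hence $v_n\to0$ at infinity uniformly in $n$, and the sets $\{v_n>t_0\}$ lie in a fixed ball. Then \eqref{iter} gives \eqref{decay}, and with it the convergence in $L^1\cap L^2$.

Finally, by \eqref{decay} and the lower bound for $\|u_n\|_p$, axes of symmetry of $|u_n|$ stay at bounded distance from $\{x'=0\}$. A further bounded translation proves the last assertion.
\end{proof}

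\begin{lemma}[Zero field]\label{lem:zero}
If $b=0$, every ground state is continuous, positive and radial, up to a phase and a translation.
\end{lemma}

\begin{proof}
Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. For $b=0$ we have $\mathcal G_t(u,u)\le\mathcal G_t(|u|,|u|)\le\mathcal G_t(u^*,u^*)$. By \eqref{sub} and Lemma~\ref{lem:gs}$(iii)$, equality holds for a.e.\ $t$. Thus $u$ has a constant phase and $|u|$ is a translate of $u^*$. Since $u^*=G*(f(u^*)u^*)$ is bounded by Lemma~\ref{lem:comp}, it is continuous and positive.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Here $\beta=0$. By \cite{FLS}, for $b=0$ the positive radial ground state $Q$ is unique, it belongs to $H^1$, and the kernel in $L^2$ of $(-\Delta)^s+1-(p-1)Q^{p-2}$ is spanned by the derivatives $\partial_jQ$. The kernel of $(-\Delta)^s+1-Q^{p-2}$ is spanned by $Q$, since $Q>0$. Put
$$
P(u)=\Big(\Im\int Qu\,dx,\ \Re\int u\nabla Q\,dx\Big)\in\R^{1+N}.
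$$
The map $(\vartheta,a)\mapsto P(e^{\ii\vartheta}Q(\cdot-a))$ vanishes at the origin, where its differential is invertible. By Lemmas~\ref{lem:comp} and \ref{lem:zero} and the Brouwer degree, any sequence of ground states with $b_n\to0$ has a subsequence which, after phases and magnetic translations, satisfies
\begin{equation}\label{norm}
\eqref{decay},\qquad u_n\to Q\ \text{ in }L^2,\qquad P(u_n)=0 .
\end{equation}

We claim that two sequences $u_n$, $v_n$ of ground states for the same $b_n$, both satisfying \eqref{norm}, coincide for large $n$. Otherwise put $w_n=(u_n-v_n)/\|u_n-v_n\|_2$ along a subsequence. Then $Lw_n+w_n=V_nw_n$, where $V_n(x)$ is the average of the real differential of $\zeta\mapsto|\zeta|^{p-2}\zeta$ on the segment from $v_n(x)$ to $u_n(x)$. By \eqref{decay},
$$
[w_n]^2+1\le C\int(1+|x|)^{-(p-2)(N+2s)}|w_n|^2dx .
$$
So a subsequence converges, weakly in $L^2$ and strongly in $L^2_{\rm loc}$, to some $w\ne0$. The limit solves the equation linearized at $Q$, and hence it is a real combination of $\ii Q$ and the $\partial_jQ$. But $P(w)=0$, so that $w=0$. This contradiction proves the claim.

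Uniqueness for small $|b|$ follows. Moreover \eqref{norm} is preserved when $u_n$ is replaced by $\overline{u_n\circ\sigma_n}$ or by $u_n\circ O_n$, for arbitrary reflections $\sigma_n$ of $x'$ and orthogonal maps $O_n$ of $z$. By the claim, for large $n$ the function $u_n$ is fixed by all these transformations. We conclude by \eqref{refl}.\qed

\section{Proof of Theorem \ref{th3}}\label{sec6}

\subsection{The nonlinearity}
Fix $0<\gamma<\min\{p-2,s/(N+2s)\}$. Fix also a smooth nondecreasing function $\chi$ with
$$
\chi=0\ \text{ in }(-\infty,-\tfrac14],\qquad\chi=1\ \text{ in }[\tfrac14,\infty),\qquad\chi'\ge4\ \text{ in }[-\tfrac1{10},\tfrac1{10}].
$$
We define the staircase
\begin{equation}\label{stair}
\beta(t)=\sum_{j\ge j_0}h_j\,\chi\Big(\frac{t-\tau_j}{h_j\tau_j}\Big),\qquad\tau_j=2^{-j},\qquad h_j=\tau_j^\gamma,
\end{equation}
where $j_0\ge1$ is so large that $\beta\le\min\{\eps,1/4\}$. The $j$th term is locally constant outside $[3\tau_j/4,5\tau_j/4]$, and these intervals are disjoint. Thus $\beta$ is smooth and positive in $\R^+$, and $f(t)=t^{p-2}+\beta(t)$ satisfies
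\begin{gather}
f(t)\le C_0t^\gamma\ \text{ for }t\le1,\qquad0<tf'(t)\le C(1+t^{p-2})\ \text{ for }t>0,\label{fb}\\
tf'(t)\ge3\quad\text{if }|t-\tau_j|\le h_j\tau_j/10\text{ and }j\ge j_0.\label{steep}
\end{gather}
Furthermore $f(t)-f(t/8)\ge cf(t)$ for some $c>0$ and all $t>0$. For $t\le\tau_{j_0}$ this follows from \eqref{fb}, since $[t/8,t]$ contains a whole step of height at least $(t/4)^\gamma$. For larger $t$ it follows from the term $t^{p-2}$. Hence $F(t)\le(1/2-c/128)f(t)t^2$, and $\beta\in\mathscr B$. The partial sums of \eqref{stair} belong to $\mathscr B$ as well, because they are bounded and vanish near $0$.

\begin{lemma}[Morse index]\label{lem:morse}
Let $u$ be a ground state. Then the quadratic form
$$
\mathcal Q(\varphi)=[\varphi]^2+\int\big(1-f(|u|)\big)|\varphi|^2dx-\int_{\{u\ne0\}}\frac{f'(|u|)}{|u|}\big(\Re\,\bar u\varphi\big)^2dx
$$
is not negative definite on any real two--dimensional subspace of $\HH$. If moreover $|u|$ is radial in $x'$ and $\int e^{-|x|^2}u\,dx>0$, then $u$ is real and radial in $x'$.
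\end{lemma}

\begin{proof}
The map $\zeta\mapsto f(|\zeta|)\zeta$ is differentiable at every point of $\C$, with differential bounded by $C(1+|\zeta|^{p-2})$. By dominated convergence, $\I(u+\varphi)=\I(u)+\mathcal Q(\varphi)/2+o(\|\varphi\|^2)$ on finite dimensional subspaces. Also $\mathcal Q(u)<0$.

A negative two--dimensional subspace would contain some $\varphi\ne0$ which is $\mathcal Q$--orthogonal to $u$. Then $u$ would be a strict local maximum of $\I$ in the real span of $u$ and $\varphi$. Since $t_{u+\eps\varphi}\to1$, we would have $\max_t\I(t(u+\eps\varphi))<c_{\min}$ for small $\eps\ne0$, which is impossible.

For the second assertion put $v=\overline{u\circ\sigma}$. Since $|v|=|u|$, every element of the complex span of $u$ and $v$ solves $L\varphi+\varphi=f(|u|)\varphi$. On this span $\mathcal Q$ reduces to its last term. As $f'>0$, the first assertion shows that the real linear map $\varphi\mapsto\Re\,\bar u\varphi$ has rank one there. Taking $\varphi=u$, $v$, $\ii v$, we find that $\bar uv$ is a constant multiple of $|u|^2$. Hence $v=\omega u$ for some $\omega\in\C$. Integration against $e^{-|x|^2}$ gives $\omega=1$, and \eqref{refl} applies.
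\end{proof}

\subsection{The tail of a solution}
The next lemma describes solutions at distances of order $1/b$. No symmetry is needed.

\begin{lemma}[Tail]\label{lem:tail}
Let $0<b\le1$, and let $u$ be a solution satisfying the bound \eqref{decay}. Put $g=f(|u|)u$ and
$$
\Psi(x)=K(x)\frac{\hat u(A(x))}{1+|A(x)|^{2s}},\qquad\psi(y)=\eta(by)G(y),
$$
where $\eta$ is a fixed smooth radial function, with $0\le\eta\le1$, $\eta=1$ in $B_{1/4}$ and support in $B_{1/2}$. Then for a.e.\ $|x|\ge2/b$
\begin{equation}\label{tail}
u(x)=\Psi(x)+\int\psi(y)e^{\ii A(x)\cdot y}g(x-y)\,dy+O(b^{N+3s}).
\end{equation}
The implicit constant depends only on $N$, $s$, $\eta$ and the constant in \eqref{decay}.
\end{lemma}

\begin{proof}
For a real even function $E\in L^1$ put $\mathcal T_Ev(x)=\int E(x-y)e^{\ii\phi(x,y)}v(y)dy$. This operator is bounded and self--adjoint in $L^2$, and it commutes with magnetic translations. We use $\mathcal T_\psi$ as an approximate inverse of $L+1$. Let $E=E_1+E_2$, where
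$$
E_1=\big((-\Delta)^s+1\big)(\psi-G),\qquad E_2(w)=\int K(w-y)\big(1-\cos(A(w)\cdot y)\big)\psi(y)\,dy .
$$
By \eqref{green} and the bounds on the derivatives of $G$, we have $\|E_1\|_1\le C\|\psi-G\|_{W^{2,1}}\le Cb^{2s}$. Since $A(w)\cdot y=A(y)\cdot(y-w)$,
$$
\|E_2\|_1=\int|A(y)|^{2s}\psi(y)dy\le b^s\int|y|^sG(y)dy .
$$
Thus $\|E\|_1\le Cb^s$.

Let $v\in C_c^\infty(\R^N,\C)$. Then $(L-(-\Delta)^s)v(y)$ is the locally uniform limit, as $\eps\to0$, of
$$
\int_{|y-w|>\eps}K(y-w)\big(1-e^{\ii A(w)\cdot y}\big)v(w)dw .
$$
Multiply by $\psi(y)$ and integrate first in $y$. The sine term vanishes, as one sees by reflecting $y$ in the hyperplane orthogonal to $A(w)$, which contains $w$. Therefore
$$
\int\psi\,(L+1)v\,dy=v(0)+\int Ev\,dw .
$$
This says that $\mathcal T_\psi(L+1)v=v+\mathcal T_Ev$ at the origin, and by magnetic translations the identity holds everywhere. Since $\mathcal T_\psi$ preserves $C_c^\infty$, duality gives $(L+1)\mathcal T_\psi v=v+\mathcal T_Ev$. Testing the equation with $\mathcal T_\psi v$, we obtain
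$$
u=\mathcal T_\psi g-\mathcal T_Eu .
$$
The first term is the integral in \eqref{tail}. In the second term, the region $|y|>1/b$ contributes at most $Cb^{N+2s}\|E\|_1=O(b^{N+3s})$.

Off the support of $\psi$ we have $E(w)=-\int K(w-y)\cos(A(w)\cdot y)\psi(y)dy$. So for $|x|\ge2/b$ the remaining part of $-\mathcal T_Eu(x)$ is
$$
\int_{|y|\le1/b}\int K(x-y-w)\cos\big(A(x-y)\cdot w\big)\psi(w)\,e^{-\ii A(x)\cdot y}u(y)\,dwdy .
$$
In this integral $|y+w|\le3/(2b)$, and therefore
\begin{gather*}
|K(x-y-w)-K(x)|\le Cb^{N+3s}(|y|+|w|)^s,\\
|\cos(A(x-y)\cdot w)-\cos(A(x)\cdot w)|\le2(b|y||w|)^s .
\end{gather*}
Now $\int(1+|y|^s)(|u|+G)dy\le C$ and $K(x)\le Cb^{N+2s}$. With an error $O(b^{N+3s})$ we may thus make these two replacements, change $\psi$ into $G$, and drop the restriction on $y$. What is left is $\Psi(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Part $(i)$ is Lemma~\ref{lem:zero}, and existence is Lemma~\ref{lem:gs}. Complex conjugation changes $b$ into $-b$. So, if $(ii)$ fails for every $b_0$, there are $b_n\to0^+$ and ground states $u_n$ with axially symmetric moduli.

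By Lemmas~\ref{lem:comp} and \ref{lem:zero} we may assume that $|u_n|$ is radial in $x'$, that \eqref{decay} holds, and that $u_n\to u_0$ in $L^1$, where $u_0>0$ is a translate of a radial ground state for $b=0$. Adjusting the phase, we may also assume that $\int e^{-|x|^2}u_n\,dx>0$. By Lemma~\ref{lem:morse}, $u_n$ is real and radial in $x'$. Put $g_n=f(|u_n|)u_n$.

\smallskip\noindent
$\bullet$ {\em Step 1. The support of $\hat u_0$ is unbounded.} Otherwise both $u_0$ and $f(u_0)u_0=((-\Delta)^s+1)u_0$ would be real analytic. Since $u_0>0$, so would be $\beta(u_0)$. Now $u_0$ takes all small positive values, and $\beta$ is constant on intervals arbitrarily close to $0$. Hence $\beta(u_0)$ would be constant on an open set, and so in $\R^N$. But it is positive and tends to $0$ at infinity.

Since $|\hat u_0|$ is radial, we can therefore fix $r_0\ge2$ with
\begin{equation}\label{r0}
\hat u_0(r_0e_2)\ne0,\qquad\frac{4C_0}{1+r_0^{2s}}<\frac1{10}.
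\end{equation}

\smallskip\noindent
$\bullet$ {\em Step 2. Choice of a step and of a point.} Let $\Psi_n$ and $\psi_n$ be the functions of Lemma~\ref{lem:tail}. The function $\Psi_n$ is real and continuous away from $0$, and $|\Psi_n|\le CK$. Note that $A(2re_1/b_n)=re_2$. By \eqref{r0} there is $c_1>0$ such that $|\Psi_n(2r_0e_1/b_n)|\ge c_1b_n^{N+2s}$ for large $n$. Choose $j=j(n)$ with
$$
\tfrac12c_1b_n^{N+2s}<\tau_j\le c_1b_n^{N+2s},
$$
and write $\tau=\tau_{j(n)}$ and $h=h_{j(n)}$. By continuity there is a bounded sequence $r_n\ge r_0$ such that $|\Psi_n(x_n)|=\tau$, where $x_n=2r_ne_1/b_n$. Changing the sign of $u_n$ if necessary and passing to a subsequence, we may assume that $\Psi_n(x_n)=\tau$ and $r_n\to r\ge r_0$.

By \eqref{decay}, the functions $\hat u_n$ are bounded in $C^{0,s}$. Hence $\Psi_n(x_n+x)=\tau+O(b_n^{N+3s})$ locally uniformly in $x$. Moreover $b_n^{N+3s}=o(h\tau)$, because $\gamma<s/(N+2s)$. Put
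$$
w_n(x)=\frac{u_n(x_n+x)-\tau}{h\tau},\qquad\Gamma_n(x)=\frac{g_n(x_n+x)}{h\tau}1_{\{|x|\le1/b_n\}} .
$$
Then \eqref{tail} becomes
\begin{equation}\label{wn}
w_n(x)=\int\psi_n(y)e^{\ii A(x_n+x)\cdot y}\,\Gamma_n(x-y)\,dy+o(1)\quad\text{in }L^\infty_{\rm loc}(\R^N).
\end{equation}

\smallskip\noindent
$\bullet$ {\em Step 3. Near $x_n$ the solution stays on the steep part of the step.} By \eqref{decay} and \eqref{fb}, $(\Gamma_n)_n$ is bounded in $L^\infty$. Let $\Gamma$ be its weak$^*$ limit along a subsequence. By \eqref{wn}, $(w_n)_n$ is locally bounded. So on any fixed ball $0<u_n(x_n+\cdot)\le2\tau$ for large $n$, and \eqref{fb} gives $0\le\Gamma\le4C_0$.

We now use the symmetry. Since $g_n$ is radial in $x'$,
$$
\big((2r_n/b_n+x_1)\partial_2-x_2\partial_1\big)\Gamma_n=0\quad\text{in }\mathscr D'(B_{1/b_n}).
$$
Dividing by $2r_n/b_n$ and letting $n\to\infty$, we see that $\Gamma$ does not depend on $x_2$.

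The kernels in \eqref{wn} converge in $L^1$ to $G(y)e^{\ii ry_2}$, locally uniformly in $x$. Hence $w_n\to w$ in $L^\infty_{\rm loc}$, where
$$
w(x)=\int_{\R^{N-1}}\Big(\int_\R G(y)e^{\ii ry_2}dy_2\Big)\Gamma(X-Y)\,dY .
$$
The inner integral is nonnegative, because $G$ is a mixture of Gaussians, and its integral in $Y$ is $(1+r^{2s})^{-1}$. By \eqref{r0},
$$
0\le w\le\frac{4C_0}{1+r^{2s}}<\frac1{10}.
$$
In view of \eqref{steep}, for every $R>0$ and all large $n$,
\begin{equation}\label{big}
u_n>0\quad\text{and}\quad u_nf'(u_n)\ge3\quad\text{a.e.\ in }B_R(x_n).
\end{equation}

\smallskip\noindent
$\bullet$ {\em Step 4. Instability.} Choose a real function $\zeta\in C_c^\infty(\R^N)$ with $\|\zeta\|_2=1$ and
$$
[\zeta]_{s,0}^2+\frac32\Big|\int e^{2\ii rx_2}\zeta^2dx\Big|<\frac12 .
$$
This is possible, since both terms tend to $0$ when a fixed function is spread out by dilations preserving the $L^2$ norm. For $|\omega|=1$ let $\varphi=\omega T_{x_n}\zeta$, so that $\varphi(x_n+x)=\omega e^{\ii r_nx_2}\zeta(x)$. By \eqref{loc}, $[\varphi]=[\zeta]\to[\zeta]_{s,0}$. If $\mathcal Q_n$ is the form of Lemma~\ref{lem:morse} at $u_n$, then \eqref{big} gives
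$$
\mathcal Q_n(\varphi)\le[\zeta]^2+1-3\int(\Re\,\varphi)^2dx\le[\zeta]^2-\frac12+\frac32\Big|\int e^{2\ii r_nx_2}\zeta^2dx\Big|<0
$$
for large $n$, uniformly in $\omega$. Thus $\mathcal Q_n$ is negative definite on the real plane $\C\,T_{x_n}\zeta$. This contradicts Lemma~\ref{lem:morse} and proves $(ii)$.

Finally, suppose that $(iii)$ fails for some $b$ with $0<|b|<b_0$. Then there are $\beta_n\in\mathscr B$, converging uniformly to $\beta$, and corresponding ground states with axially symmetric moduli. Lemma~\ref{lem:comp} produces a ground state for $(b,\beta)$ whose modulus is radial in $x'$, against $(ii)$. The partial sums of \eqref{stair} are smooth, vanish near $0$ and converge uniformly to $\beta$. This completes the proof.\qed

\end{document}
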